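\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bQ}{\mathbf{Q}}
\begin{document}

\title{When the Gauss Equation Implies the Codazzi and Ricci Equations
in Kaluza-Klein Reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a converse to the Gauss-Codazzi-Ricci equations of Kaluza-Klein
reduction, where the extrinsic tensor $K$ is not symmetric. Under a pointwise
condition on $K$, the Gauss equation alone forces the whole space to have
constant curvature. The signature and the dependence on the reduced
coordinates are arbitrary. For one reduced dimension it suffices that some
$K+tK^T$ has rank at least five, and five is optimal. For generic $K$ with $m$
retained dimensions, up to $m^2/8-O(m^{3/2})$ reduced dimensions are allowed.
The constant $1/8$ is optimal for the underlying linear problem.

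{\it Keywords:} Gauss equation, Bianchi identity, Kaluza-Klein reduction,
non-integrable distribution
\end{abstract}

\section{Introduction}
\subsection{Introductory Remarks}

Wang \cite{Wang1} derived Gauss, Codazzi and Ricci equations for a
Kaluza-Klein metric with $m$ retained and $k$ reduced dimensions. Their
extrinsic tensor $K$ has an antisymmetric part, the gauge field strength $F$.
The equations are known for every $k$ and for arbitrary dependence on the
reduced coordinates \cite{Wang2}. In fact they are three of six families of
projections of the Riemann tensor, all of which have been computed
\cite{Gray,GK,MP1}; see also \cite{ML}. A space has constant curvature when all
six families hold. Reductions of conformally flat spaces are studied through
such systems in \cite{GJ,MP2}.

For submanifolds more is known. Thomas \cite{Thomas} used the Bianchi identity
to deduce the Codazzi equation from the Gauss equation when the second
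fundamental form has rank at least four. Allendoerfer \cite{All} treated
codimension $k$ under a type number condition that requires $m\ge4k$; see also
\cite{Blum,Goenner}. These results concern a symmetric $K$. On the
non-integrable side, it is a standard consequence of the Bianchi identity that a
connection which is flat along a contact distribution of rank at least four is
flat (compare \cite{Rumin,EG}). This uses the Gauss and Codazzi equations
together.

We follow Thomas's idea of differentiating the Gauss equation, and solve the
algebraic problem that arises for non-symmetric $K$. Suppose only that the Gauss
equation for a constant curvature $c$ holds. We show that the other five
families follow if one of the following conditions holds on a dense set.
\begin{itemize}
\item[(A)] $k=1$ and some $K+tK^T$ has rank at least $5$. This is false with $4$
in place of $5$.
\item[(B)] Every nontrivial combination of the $k$ field strengths has rank
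greater than $6k$. Nothing is assumed about the symmetric part of $K$. Rank
$2k+2$ is not enough for general distributions.
\item[(C)] $K$ is generic and $k\le m^2/8-O(m^{3/2})$. For $k>m(m-2)/8$ the
corresponding linear statement is false for every $K$.
\end{itemize}
For example, a Riemannian metric whose sectional curvature is constant on the
planes tangent to a contact distribution has constant curvature in every
dimension $\ge7$. No compatibility between the metric and the contact structure
is needed.

The next subsection fixes notation. Section 2 reduces the problem to the
injectivity of one linear map. Section 3 treats one reduced dimension and
section 4 treats several. Section 5 lists what remains open. A lemma needed for
(C) is proved in the Appendix.

\subsection{Review of the Gauss Formula and Gauss Equation}

Let all coefficients of
\begin{equation}
ds^2=h_{\alpha\beta}dx^\alpha dx^\beta+N_{ij}\theta^i\theta^j,\qquad
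\theta^i=dy^i+N^i_\alpha dx^\alpha ,
\end{equation}
be smooth functions of $(x,y)$, with $1\le\alpha\le m$ and $1\le i\le k$. We
always assume $m\ge3$. The fields
$D_\alpha=\partial_\alpha-N^i_\alpha\partial_i$ span the horizontal distribution
$H$. The Gauss formula is
\begin{equation}
\nabla_{D_\alpha}D_\beta=P^\gamma_{\alpha\beta}D_\gamma
+K^i_{\alpha\beta}\partial_i,\qquad
K^i_{\alpha\beta}=\tfrac12F^i_{\alpha\beta}
-\tfrac12N^{ij}\partial_jh_{\alpha\beta}.
\end{equation}
Here $F^i_{\alpha\beta}=D_\beta N^i_\alpha-D_\alpha N^i_\beta$, and $P$ is the
Christoffel symbol of $h$ formed with $D_\alpha$. Put
\[
S_{\alpha\beta\gamma}{}^\delta=D_\alpha P^\delta_{\beta\gamma}
-D_\beta P^\delta_{\alpha\gamma}+P^\delta_{\alpha\eta}P^\eta_{\beta\gamma}
-P^\delta_{\beta\eta}P^\eta_{\alpha\gamma}.
\]
The Gauss equation for constant curvature $c$ reads
\begin{equation}\label{gauss}
S_{\alpha\beta\gamma\delta}+N_{ij}\bigl(K^i_{\alpha\gamma}K^j_{\beta\delta}
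-K^i_{\beta\gamma}K^j_{\alpha\delta}+F^i_{\alpha\beta}K^j_{\gamma\delta}\bigr)
=c\,(h_{\beta\gamma}h_{\alpha\delta}-h_{\alpha\gamma}h_{\beta\delta}).
\end{equation}
Its left side is $g(R(D_\alpha,D_\beta)D_\gamma,D_\delta)$. Thus
eq.(\ref{gauss}) says that
\begin{equation}\label{T}
T_{ABCD}=R_{ABCD}-c\,(g_{BC}g_{AD}-g_{AC}g_{BD})
\end{equation}
vanishes when all four arguments are horizontal. We write this as $T|_H=0$.

In this form the equation makes sense for any distribution
$H=\bigcap_i\ker\theta^i$, and we work in that generality. For horizontal $X,Y$
we have
\begin{equation}
K^i(X,Y)=\theta^i(\nabla_XY),\qquad F^i=K^i-(K^i)^T=-d\theta^i|_H .
\end{equation}

\section{Gauss Equation and Bianchi Identity}

We use double forms \cite{Kulkarni} together with their $SL_2$ symmetry. Take two
copies $x^1,x^2$ of every covector $x$, and let all of them anticommute. The
group $SL_2$ acts on the upper index. We also write $x$ for the column
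$(x^1,x^2)^T$, and put
\[
\bar x=(-x^2,x^1),\qquad (xy)=\bar xy=x^1y^2-x^2y^1=(yx).
\]
The brackets $(xy)$ are invariant and central. Expanding gives
\begin{equation}\label{cyc}
x(yz)+y(zx)+z(xy)=0,
\end{equation}
and hence
\begin{equation}\label{rules}
x(xx)=0,\qquad 2x(xy)=-y(xx),\qquad 2(xy)(xz)=-(xx)(yz).
\end{equation}

Let $\mathcal S_d$ be the space of columns whose entries have degree $d$ in $H^*$
and which transform as $x$ does. By classical invariant theory \cite{Howe},
$\mathcal S_3$ is spanned by the $x(yz)$ and $\mathcal S_5$ by the $x(yz)(uw)$.
They are the $GL(H)$ modules with Young diagrams $(2,1)$ and $(2,2,1)$, so
\begin{equation}\label{dims}
\dim\mathcal S_3=\frac{m(m^2-1)}3,\qquad
\dim\mathcal S_5=\frac{m^2(m^2-1)(m-2)}{24}.
\end{equation}

A bilinear form $Q=Q_{\alpha\beta}e^\alpha\otimes e^\beta$ gives the $2\times2$
matrix $\bQ=Q_{\alpha\beta}e^\alpha\bar e^\beta$. For $Q=x\otimes y$ we have
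$\bQ z=x(yz)$. The matrix is scalar for symmetric $Q$ and traceless for
antisymmetric $Q$. Let $Q$ run over bases of the symmetric and of the
antisymmetric forms. The resulting entries, one for each symmetric form and three
for each antisymmetric form, are linearly independent. We define
\begin{equation}
\Phi_K:\mathcal S_3^{\oplus k}\longrightarrow\mathcal S_5,\qquad
\Phi_K(C_1,\dots,C_k)=\sum_i\bK^iC_i .
\end{equation}

Tensors $T$ with the algebraic symmetries of a Riemann tensor correspond
bijectively to invariants of degree four,
\[
\hat T=T_{ABCD}\,e^{A1}e^{B1}e^{C2}e^{D2}.
\]
The second Bianchi identity is $d^a\hat T=0$, where $d^a=e^{Aa}\nabla_A$ and
$a=1,2$.

Use a coframe $(e^\alpha,\theta^i)$, and let $J$ be the ideal generated by the
$\theta^{ia}$. Then $T|_H=0$ means $\hat T\in J$, and
\[
d^a\theta^{ib}\equiv-K^i_{\alpha\beta}e^{\alpha a}e^{\beta b}\pmod J .
\]
Suppose that $\hat T\in J^p$ with $p\ge1$. Let $\hat T_p$ be its part of degree
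$p$ in the $\theta$'s, and put
\[
C_i=\bigl(-\partial\hat T_p/\partial\theta^{i2},\;
\partial\hat T_p/\partial\theta^{i1}\bigr)^T .
\]
The degree in $\theta$ can drop only when $d^a$ acts on a $\theta$. So the part
of the Bianchi identity of degree $p-1$ is
\begin{equation}\label{KC}
\sum_i\bK^iC_i=0 .
\end{equation}

Substitute arbitrary combinations of the $e^\alpha$ for the $\theta^j$ in
eq.(\ref{KC}). This fixes the $\bK^i$ and turns $(C_i)$ into an element of
$\ker\Phi_K$. If $\Phi_K$ is injective, the trilinear forms that make up the
$C_i$ therefore vanish on every $m$-plane which is a graph over $H$. A generic
triple of vectors lies in such a plane. Hence $C_i=0$ and $\hat T_p=0$. If this
holds on a dense set, then $\hat T\in J^{p+1}$ by continuity. Four such steps
give $T=0$.

Conversely, let $K$ be constant and let $0\ne C\in\ker\Phi_K$. On flat
$\mathbb R^{m+k}$ put
\[
\theta^i=dy^i-K^i_{\alpha\beta}x^\alpha dx^\beta,\qquad e^\alpha=dx^\alpha,\qquad
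\hat T=\sum_i\bar\theta^iC_i .
\]
This distribution has extrinsic tensor $K$, and $d^a\hat T=-\Phi_K(C)^a=0$. We
have proved the following criterion.

\begin{theorem}\label{crit}
If $\Phi_K$ is injective on a dense set, then every algebraic curvature tensor
field that satisfies the second Bianchi identity and vanishes on $H$ is zero. In
particular, the Gauss equation implies that the metric has constant curvature
$c$.

If $\Phi_K$ is not injective, then flat space carries a distribution with
extrinsic tensor $K$ for which a nonzero field of this kind exists.
\end{theorem}

Injectivity of $\Phi_K$ is a Zariski open condition on $K$. It is independent of
frames and of complexification, and it passes to subfamilies of the $K^i$. In
particular it holds for $K$ if it holds for a limit of forms equivalent to $K$.
We need one more observation.

\begin{lemma}\label{restr}
If $\Phi_{K|_P}$ is injective for some subspace $P\subset H$ with $\dim P\ge3$,
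then $\Phi_K$ is injective.
\end{lemma}
Indeed, the hypothesis then holds for generic $P$ of the same dimension. An
element of $\ker\Phi_K$ restricts to zero on all these subspaces. Since it is
trilinear, it is zero.

\section{One Reduced Dimension}

In this section $k=1$, and we compute over $\mathbb C$. We call a nonzero form
$a\,x\otimes y+b\,y\otimes x$ a \emph{pair}. Consider two pairs in independent
covectors,
\[
K'=a\,x\otimes y+b\,y\otimes x,\qquad K''=a'u\otimes w+b'w\otimes u,
\]
and put $s=a+b$, $f=a-b$, $s'=a'+b'$, $f'=a'-b'$. The scalings
$(x,y)\to(\lambda x,y/\lambda)$ and $(u,w)\to(\mu u,w/\mu)$ preserve both forms.
We may therefore treat each weight of these scalings separately.

\subsection{Five Dimensional Space-Time}

Let $m=4$ and $K=K'+K''$. The space $\mathcal S_3$ splits into eight weight
spaces of dimension one and four of dimension three. On a space of the first
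kind, eq.(\ref{rules}) gives
\begin{equation}\label{one}
\bK\,u(xx)=\tfrac14(s'-3f')\,w(uu)(xx).
\end{equation}
For the second kind, put $t_1=u(xx)(yy)$, $t_2=x(yw)(uu)$ and $t_3=y(xw)(uu)$.
Then
\begin{equation}\label{three}
\begin{aligned}
\bK\,w(uu)&=a\,t_2+b\,t_3,\\
\bK\,x(yu)&=\tfrac14(a-2b)\,t_1+\tfrac12b'\,t_2+\tfrac12(b'-a')\,t_3,\\
\bK\,y(xu)&=\tfrac14(b-2a)\,t_1+\tfrac12(b'-a')\,t_2+\tfrac12b'\,t_3 .
\end{aligned}
\end{equation}
The determinant of this block is $[s'(s^2-3f^2)+f'(s^2+9f^2)]/32$. The other
blocks are obtained by exchanging $x$ with $y$, $u$ with $w$, or the two pairs.
Up to a nonzero constant,
\begin{equation}\label{det}
\begin{aligned}
\det\Phi_K={}&(s^2-9f^2)^2\,(s'^2-9f'^2)^2\\
&\times\bigl[s'^2(s^2-3f^2)^2-f'^2(s^2+9f^2)^2\bigr]\\
&\times\bigl[s^2(s'^2-3f'^2)^2-f^2(s'^2+9f'^2)^2\bigr].
\end{aligned}
\end{equation}
This is nonzero for $f=f'=0$, which is Thomas's case. It is also nonzero for
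$s=s'=0$.

Now let $K$ be any form on a four dimensional space with $F$ nondegenerate. Write
$\pm\sqrt p,\pm\sqrt q$ for the eigenvalues of $F^{-1}(K+K^T)$. If they are
distinct, $K$ is a sum of two pairs with $p=s^2/f^2$ and $q=s'^2/f'^2$. The ratio
$\det\Phi_K/\mathrm{Pf}(F)^{10}$ is continuous and independent of the frame.
Hence, whether or not the eigenvalues are distinct, $\Phi_K$ is injective exactly
when
\begin{equation}\label{pq}
(p-9)(q-9)\bigl[q(p-3)^2-(p+9)^2\bigr]\bigl[p(q-3)^2-(q+9)^2\bigr]\ne0 .
\end{equation}

\subsection{Higher Dimensional Space-Time}

We first show that all exceptions disappear for
\begin{equation}\label{five}
K=z\otimes z+K'+K'',\qquad m=5 .
\end{equation}
The matrix of $z\otimes z$ is the scalar $\bK_0=-(zz)/2$. Let $\bK C=0$. We may
assume that $C$ has a definite weight and a definite parity in $z$.

Suppose that $C$ is even in $z$. Write $C=C^0+\bK_0\xi$, with $C^0$ and the
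covector $\xi$ free of $z$, and put $\bK_1=\bK'+\bK''$. The equation gives
$C^0=-\bK_1\xi$ and $\bK_1^2\xi=0$. If $\xi\ne0$, we may take $\xi=u$ by
symmetry. We have
\[
\bK_1u=a\,x(yu)+b\,y(xu)+(b'-a'/2)\,w(uu).
\]
Apply eq.(\ref{three}). The coefficient of $t_1$, and the sum and difference of
those of $t_2$ and $t_3$, give
\[
s^2=3f^2,\qquad s(2b'-a')=0,\qquad fb'=0 .
\]
Since $K'\ne0$, both $s$ and $f$ are nonzero. Then $K''=0$, a contradiction. So
$C=0$.

If $C$ is odd in $z$, it is linear in $z$. Up to symmetry there are three
weights.

(i) $C$ is a multiple of $z(xx)$. Here $\bK z(xx)=(xx)\bK''z\ne0$, so $C=0$.

(ii) $C=\alpha\,x(uz)+\beta\,u(xz)$. The terms $\bK'C$ and $\bK''C$ have
different degrees in $x,y$, so each vanishes. Since
\[
2\bK'C=(xx)\bigl[(\alpha(2b-a)-\beta b)\,y(uz)-\beta a\,z(yu)\bigr],
\]
either $\beta=0$ or $\beta=2\alpha$. In the same way, either $\alpha=0$ or
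$\alpha=2\beta$. Thus $C=0$.

(iii) $C=\bQ'z+\bQ''z$. Here $Q',Q''$ have the same shape as $K',K''$, with
parameters $(\sigma,\varphi)$, $(\sigma',\varphi')$ in place of $(s,f)$,
$(s',f')$. The terms $\bK'\bQ'z$ and $\bK''\bQ''z$ give
\[
s\sigma=3f\varphi,\qquad s'\sigma'=3f'\varphi' .
\]
What remains is $\bK''\bQ'+\bK'\bQ''=0$. The two products of two generic
traceless matrices are linearly independent, so
\[
s'\sigma+s\sigma'=f'\sigma+s\varphi'=s'\varphi+f\sigma'
=f'\varphi=f\varphi'=0 .
\]
If $ff'\ne0$, all four unknowns vanish. If, say, $f=0$, then $s\ne0$. We find
successively $\sigma=0$, $\sigma'=\varphi'=0$ and $\varphi=0$. This proves
injectivity for eq.(\ref{five}).

Now let $m$ be arbitrary, and let $B=K+tK^T$ have rank $\rho\ge5$. By changing
$t$ slightly we may assume $t^2\ne1$, so that $K$ is a combination of $B$ and
$B^T$. By Lemma \ref{restr} we may restrict to a common complement of the left
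and right kernels of $B$. There $B$ is nondegenerate.

There is a vector $v\ne0$ with $B(v,v)=0$ and $B(\cdot,v)=\mu B(v,\cdot)$ for
some $\mu$. The second condition is an eigenvalue problem, so it has a solution.
If this solution is not isotropic, then $\mu=1$, and we find another solution in
its orthogonal complement. If that is not isotropic either, both have $\mu=1$ and
a combination of them is isotropic.

Choose a complement $P'$ of $v$ in $v^\perp$ and a vector $v^*\notin v^\perp$.
Replace $v,v^*$ by $v/\varepsilon,\varepsilon v^*$ and let $\varepsilon\to0$.
Then $B$ tends to the direct sum of a pair and the nondegenerate form $B|_{P'}$.
Repeating this, we degenerate $K$ to $\lfloor\rho/2\rfloor$ pairs, together with
a square $z\otimes z$ if $\rho$ is odd.

For $\rho=5$ the limit is eq.(\ref{five}). Otherwise it contains three pairs. If
one of them has $s\ne0$, it restricts to a nonzero square on a line, and we reach
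eq.(\ref{five}) again. If all have $s=0$, we keep two and use eq.(\ref{det}).
Lemma \ref{restr} and Theorem \ref{crit} now give the following result.

\begin{theorem}\label{k1}
Let $k=1$. The Gauss equation implies constant curvature if, at each point of a
dense set, one of the following holds:
\begin{itemize}
\item[(a)] $K+tK^T$ has rank at least $5$ for some $t$;
\item[(b)] $K$ is antisymmetric and has rank at least $4$;
\item[(c)] $m=4$, $F$ is nondegenerate, and eq.(\ref{pq}) holds.
\end{itemize}
\end{theorem}

The statement on contact distributions is (a) with $t=-1$. Case (b) covers the
original five dimensional Kaluza-Klein metric wherever $F\wedge F\ne0$. The
reduced direction may also be time-like. Then $K$ consists of the expansion,
shear and vorticity of a family of observers, and the theorem says that the
curvature along their rest spaces decides whether space-time is flat.

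\section{Several Reduced Dimensions}
\subsection{A Condition on the Gauge Fields Alone}

Let $r$ be the least rank of $\lambda_iF^i$ for real $\lambda\ne0$, and suppose
that $r>6k$. Restriction to a hyperplane lowers the rank of a two-form by at most
two. Hence no such combination vanishes on a subspace of codimension at most
$3k$.

Let $T$ be the field built in section 2 from an element of $\ker\Phi_K$. Put
$C_i(X,Y;Z)=T(X,Y,\partial_i,Z)$ for horizontal $X,Y,Z$. Since $T|_H=0$, the
horizontal part of the Bianchi identity is
\begin{equation}\label{star}
\begin{aligned}
\sum_{\mathrm{cyc}(X,Y,Z)}\bigl\{&F^i(X,Y)C_i(U,W;Z)+K^i(X,U)C_i(Y,Z;W)\\
&-K^i(X,W)C_i(Y,Z;U)\bigr\}=0 .
\end{aligned}
\end{equation}
We use this three times. Each time we fix $U,W,Z$ and restrict $X,Y$ by $3k$
linear conditions, so that only the term $F^i(X,Y)C_i(U,W;Z)$ survives. It
follows that $C(U,W;Z)=0$. An equation written without the index $i$ is meant for
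all $i$.

First let $K(Z,U)=K(Z,W)=0$. Take $X,Y$ in the kernels of $K(\cdot,U)$,
$K(\cdot,W)$ and $C(U,W;\cdot)$. We obtain
\begin{equation}\label{s1}
K(Z,U)=K(Z,W)=0\quad\Longrightarrow\quad C(U,W;Z)=0 .
\end{equation}

Next assume only $K(Z,W)=0$. Take $X,Y$ in the kernels of $K(\cdot,U)$,
$K(\cdot,W)$ and $K(W,\cdot)$. By eq.(\ref{s1}), $C(U,W;X)$, $C(U,W;Y)$ and
$C(X,Y;W)$ vanish. Therefore
\begin{equation}\label{s2}
K(Z,W)=0\quad\Longrightarrow\quad C(\cdot,W;Z)=0 .
\end{equation}

Finally let $U,W,Z$ be arbitrary. Take $X,Y$ in the kernels of $K(U,\cdot)$,
$K(W,\cdot)$ and $C(U,W;\cdot)$. By eq.(\ref{s2}), every term of eq.(\ref{star})
containing $K$ vanishes. Hence $C=0$.

\begin{theorem}\label{rank}
If $r>6k$ on a dense set, the Gauss equation implies constant curvature.
\end{theorem}

The hypothesis depends only on the distribution $H$, and not on the metric.

\subsection{Plane-Fronted Waves}

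Take coordinates $u,v,x_i,y_i,z_{ij}=z_{ji}$ and $w_2,\dots,w_k$, and write
$w_1=v$. Consider the Lorentzian metric
\begin{equation}
ds^2=2\,du\,dv+V\,du^2+ds_E^2,\qquad
V=\sum_ix_iy_i+\sum_{i,j}z_{ij}x_ix_j ,
\end{equation}
where $ds_E^2$ is Euclidean in all coordinates other than $u,v$. Let $H$ be the
common kernel of
\begin{equation}
\theta^i=dy_i+\sum_j(z_{ij}\,dx_j+2x_j\,dz_{ij})+w_i\,du .
\end{equation}
The Gram matrix of the $\theta^i$ is positive definite, so $H$ is nondegenerate.

The curvature of such a wave is a nonzero constant times the Kulkarni-Nomizu
product of $du^2$ with the Hessian of $V$. Here
\[
\mathrm{Hess}\,V=2\sum_idx_i\,(\theta^i-w_i\,du).
\]
So $\hat R$ is a nonzero multiple of $(du\,du)\sum_i(dx_i\,\theta^i)$. The metric
is not flat, but it satisfies the Gauss equation with $c=0$. For constant
$\lambda\ne0$ the form
\[
\sum_i\lambda_i\,d\theta^i=\sum_jdx_j\wedge d\Bigl(\sum_i\lambda_iz_{ij}\Bigr)
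+d\Bigl(\sum_i\lambda_iw_i\Bigr)\wedge du
\]
has rank $2k+2$ on $H$. Thus the bound in Theorem \ref{rank} must grow linearly
with $k$.

For $k=1$ this is a five dimensional space-time with a contact distribution.
Products with flat spaces give examples for all $m\ge4$. Hence the number $5$ in
Theorem \ref{k1}(a) is optimal.

\subsection{Generic Extrinsic Tensor}

By eq.(\ref{dims}), $\Phi_K$ cannot be injective if $k>m(m-2)/8$. We now
construct a $K$ that almost attains this bound. The reduction to a fixed number
of blocks is in the spirit of the treatment of cubics in \cite{BO}.

Take $\nu\ge5$ independent spaces of covectors $B_1,\dots,B_\nu$, each of
dimension four. We call them blocks. To each edge $\{p,q\}$ of the complete graph
on $\{1,\dots,\nu\}$ attach four generic forms in
\[
(B_p\otimes B_q)\oplus(B_q\otimes B_p).
\]
This gives $k=2\nu(\nu-1)$ forms $K^i$. They have two properties.

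\begin{lemma}\label{blocks}
For any five distinct blocks, the part of $\Phi_K$ whose target has degree one in
each of them is injective.
\end{lemma}
This is proved in the Appendix.

The second property is that
\begin{equation}\label{nosyz}
\sum_iF^i\wedge\xi_i=0\quad\Longrightarrow\quad\xi_i=0
\end{equation}
for covectors $\xi_i$. The condition is open, so one example is enough. Give
$B_p$ a basis $e_{pa},e'_{pa}$ with $a=1,2$, and take the forms
$e_{pa}\wedge e_{qb}+e'_{pa}\wedge e'_{qb}$. The terms with two unprimed factors
and one primed factor force the primed part of each $\xi_i$ to vanish. The
unprimed part vanishes in the same way.

It remains to control the terms in which a block is repeated. Choose $d$ with
$d(d-1)/2\ge12\nu$. Choose antisymmetric forms $A^1,\dots,A^k$ on $\mathbb R^d$
such that any $12\nu$ of them are linearly independent. On a space of dimension
$4\nu+4d$ put
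\begin{equation}
\tilde K^i=K^i\oplus A^i\oplus A^i\oplus A^i\oplus A^i .
\end{equation}
We claim that $\Phi_{\tilde K}$ is injective. Let $C$ lie in its kernel.

Fix one of the four copies $G$ of $\mathbb R^d$, and let $L^i$ be the sum of the
other four summands of $\tilde K^i$. The antisymmetric parts of the $L^i$ also
satisfy eq.(\ref{nosyz}). This follows from the terms of degree three and two in
the blocks.

Let $C_i^{(j)}$ be the part of $C_i$ of degree $j$ in $G$. By eq.(\ref{cyc}) we
can write $C^{(2)}_i=\sum_Q\bQ\,\xi_{iQ}$, where $Q$ runs over bases of the
symmetric and antisymmetric forms on $G$. Write also $A^i=\sum_QA^i_QQ$. In the
part of $\Phi_{\tilde K}(C)=0$ of degree two in $G$, compare the coefficients of
the entries of an antisymmetric $Q$. For every constant traceless matrix $M$ we
get
\begin{equation}\label{M}
M\sum_iA^i_QC_i^{(0)}+\sum_i\mathbf L^iM\xi_{iQ}=0 .
\end{equation}
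For $M=\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$ the first row
says that $\sum_i(L^i-(L^i)^T)\wedge\xi_{iQ}=0$. Hence $\xi_{iQ}=0$ for
antisymmetric $Q$, and eq.(\ref{M}) gives $\sum_iA^i\otimes C^{(0)}_i=0$.

A monomial of degree three misses at least one of the four copies. So this
conclusion holds for every homogeneous component of $C$, and we have
\begin{equation}\label{both}
\sum_iA^i\otimes C_i=0,\qquad\sum_i\bK^iC_i=0 .
\end{equation}

Give the four copies the common label $0$. For a multiset $\tau$ of three labels
from $\{0,1,\dots,\nu\}$, let $C^\tau$ be the corresponding component of $C$. Let
$|\tau|$ be the number of distinct nonzero labels in $\tau$. We prove that
$C^\tau=0$ by downward induction on $|\tau|$.

Take an edge $\{p,q\}$ disjoint from $\tau$, and consider the component
$\tau'=\tau+\{p,q\}$ of the second equation in (\ref{both}). An edge
$e\subset\tau'$ enters with the coefficients $C^{\tau'-e}$. If $e$ contains a
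repeated label of $\tau'$, then $|\tau'-e|>|\tau|$, and these coefficients vanish
by induction. This case does not occur when $|\tau|=3$. So only edges inside
$\Sigma$ remain, where $\Sigma$ is the set of nonzero labels that occur once in
$\tau'$.

The other $j=5-|\Sigma|$ factors do not occur in the forms attached to these
edges. Choose $j$ blocks outside $\Sigma$. In those factors substitute
$\xi\mapsto\phi_1(\xi)+\dots+\phi_j(\xi)$, where the $\phi_l$ are arbitrary
linear maps into the chosen blocks. By Lemma \ref{blocks}, the parts of the
coefficients that are linear in every $\phi_l$ vanish. These parts are the full
polarizations of the coefficients, so the coefficients themselves vanish.

Thus $C_i^\tau=0$ unless the edge of $K^i$ meets $\tau$. This leaves at most
$12\nu$ indices $i$. The corresponding $A^i$ are independent, so the first
equation in (\ref{both}) gives $C^\tau=0$. The claim is proved.

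For a given $m$, take $d=\lceil\sqrt{6m}\,\rceil+1$ and
$\nu=\lfloor m/4\rfloor-d$. Then $d(d-1)\ge24\nu$ and $4\nu+4d\le m$. Lemma
\ref{restr} and Theorem \ref{crit} give our last result.

\begin{theorem}\label{generic}
Let $\nu=\lfloor m/4\rfloor-\lceil\sqrt{6m}\,\rceil-1\ge5$ and
\[
k\le2\nu(\nu-1)=\frac{m^2}8-O(m^{3/2}).
\]
Then $\Phi_K$ is injective outside a proper algebraic set of tensors $K$. If $K$
avoids this set at a dense set of points, the Gauss equation implies constant
curvature. For $k>m(m-2)/8$ the map $\Phi_K$ is never injective.
\end{theorem}

Generic tensors do occur. Near the origin, foliate flat space by the $k$-planes
$x=x_0+y^iM_ix_0$, with arbitrary matrices $M_i$. This gives flat Kaluza-Klein
metrics with any prescribed $K$ at the origin.

\section{Discussion}

Under the conditions of Theorems \ref{k1}--\ref{generic}, the fields
$(h_{\alpha\beta},N^i_\alpha,N_{ij})$ come locally from a space of constant
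curvature $c$ if and only if they satisfy the single equation (\ref{gauss}).
Three questions remain open.

First, for $k>1$ there is a gap between the sufficient condition $r>6k$ and the
examples with $r=2k+2$. In those examples we have not required the normal
distribution to be integrable.

Second, the threshold $m^2/8$ is sharp for the linear problem of Theorem
\ref{crit}. We have not shown that the linear solutions above the threshold come
from metrics. Nor have we found the threshold for purely antisymmetric $K$.

Third, $\Phi_K$ always has a kernel when $m=3$. The method therefore does not
decide whether a four dimensional vacuum space-time with $R|_H=0$ and space-like
$H$ must be flat. This is the problem of purely magnetic vacua \cite{HOW}.

\appendix
\section{Five Blocks}

We prove Lemma \ref{blocks}. By openness, it is enough to find one suitable
choice of forms on five blocks.

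In the second entry of a column, put the factors in the order $x_1,\dots,x_5$,
where $x_p\in B_p$. Then replace $x_p^1$ by a commuting variable $z_p$ and
$x_p^2$ by $1$. This sends $x_p(x_qx_r)(x_sx_t)$ to $\pm(z_q-z_r)(z_s-z_t)$. It
identifies the target with $B_1\otimes\dots\otimes B_5\otimes U$, where
\[
U=\Bigl\{\sum_{p<q}u_{pq}z_pz_q\;:\;u_{pq}=u_{qp},\quad
\sum_{q\ne p}u_{pq}=0\ \mbox{ for all }p\Bigr\}.
\]
Let $U_p\subset U$ be the plane of polynomials free of $z_p$. The defining
equations show that, for distinct indices,
\begin{itemize}
\item $U_p\cap U_q=0$, and the coordinate $u_{pq}$ vanishes on $U_p+U_q$;
\item $u_{pq}$ and $u_{ps}$ form a coordinate system on $U_r$.
\end{itemize}
A form $\kappa\in B_p\otimes B_q$ maps its space of coefficients isomorphically
onto $\kappa\otimes B_r\otimes B_s\otimes B_t\otimes U_p$. We must choose the
forms so that the sum of these spaces is direct.

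Write $B_p=\mathbb R^2\otimes E_p$ with $\dim E_p=2$. Let
$\epsilon_1,\epsilon_2$ be a basis of $\mathbb R^2$, and read the indices $p$
modulo $5$. To the edge $(p,p+j)$, $j=1,2$, attach a basis of the four
dimensional space
\[
\epsilon_j\otimes\mathbb R^2\otimes W_{p,p+j}\subset B_p\otimes B_{p+j},
\]
where $W_{p,p+j}$ is a plane in $E_p\otimes E_{p+j}$.

The problem now splits according to the $32$ basis vectors
$\epsilon_{j_1}\otimes\dots\otimes\epsilon_{j_5}$. For each of them let
$W_p\subset E_1\otimes\dots\otimes E_5$ be the tensor product of $W_{p,p+j_p}$
with the other three factors. We need that
\begin{equation}\label{direct}
\sum_{p=1}^5W_p\otimes U_p\quad\mbox{is a direct sum.}
\end{equation}
These are $32$ open conditions on a product of Grassmannians. It suffices to
satisfy each one separately.

The five edges $(p,p+j_p)$ are distinct. They form a connected graph with exactly
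one cycle. Below, $X_p$ and $Z_p$ denote the two real Pauli matrices acting on
$E_p$.

\medskip\noindent\emph{The graph is not a pentagon.}
Up to isomorphism there are four such graphs. Each splits into a triple of edges
and a pair of edges meeting at a vertex $a$:
\[
\begin{array}{lll}
\mbox{graph}&\mbox{triple}&\mbox{pair}\\ \hline
\mbox{square with a pendant edge}&cb,\ cd,\ ce&ab,\ ad\\
\mbox{triangle, two pendant edges at one vertex}&cb,\ cd,\ ce&ab,\ ac\\
\mbox{triangle, pendant edges at two vertices}&ca,\ cb,\ cd&ab,\ ae\\
\mbox{triangle with a path of length two}&bc,\ cd,\ db&ab,\ ae
\end{array}
\]
Define the two spaces $W$ of the pair by complementary lines in $E_a$. If the
triple is a star, define its spaces by three distinct lines in $E_c$. If it is
the triangle, use the $+1$ eigenspaces of the anticommuting operators $Z_bX_c$,
$Z_cX_d$, $Z_dX_b$. In both cases the three spaces $W_q,W_r,W_s$ meet pairwise in
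zero and put no condition on $E_a$.

Split a linear relation along the two lines in $E_a$. Each part has the form
$w_p+w_q+w_r+w_s=0$, where $w_l\in W_l\otimes U_l$ and the edge numbered $p$
belongs to the pair. The coordinate $u_{pq}$ kills $w_p$ and $w_q$. Hence
$u_{pq}(w_r)\in W_r\cap W_s=0$. Likewise $u_{ps}(w_r)=0$, and so $w_r=0$. By
symmetry $w_q=w_s=0$, and then $w_p=0$.

\medskip\noindent\emph{The graph is a pentagon.}
Renumber the vertices so that the edges are $(p,p+1)$. Let $W_p$ be the $+1$
eigenspace of $Z_pX_{p+1}$. It has dimension $16$. Neighbouring operators
anticommute and the others commute. Thus $W_p\cap W_{p+1}=0$, while
$L_p=W_{p-1}\cap W_{p+1}$ has dimension $8$.

Since $L_{p-1}\cap L_{p+1}\subset W_{p+3}\cap W_{p+2}=0$, we have
\[
W_p=L_{p-1}\oplus L_{p+1}.
\]
The four spaces $L_q$ with $q\ne p$ are independent, because they add up to
$W_{p+2}\oplus W_{p+3}$.

A linear relation can therefore be written as
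\[
\sum_pv_p=0,\qquad v_p\in L_p\otimes(U_{p-1}\oplus U_{p+1}).
\]
The coordinate $u_{p-1,p+1}$ kills $v_p$. By independence it then kills every
$v_q$. An element of $U$ on which all five of these coordinates vanish satisfies
$u_{p-1,p}=-u_{p,p+1}$ around a cycle of odd length, so it is zero. Hence all
$v_q$ vanish. This proves (\ref{direct}) and Lemma \ref{blocks}.

\end{document}
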